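\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\bfP}{\mathbf P}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\Qlbar}{\overline{\Q}_\ell}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\mab}{\mathrm{mab}}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
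\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Metabelian points and rational multisections]
{On metabelian points and rational multisections of genus one curves
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazur has suggested that every curve of genus one over $\Q$ has a point
over a metabelian extension. We prove the analogous statement over a
global function field of characteristic $p$ when the Jacobian has split
multiplicative reduction at a place of odd degree. No local solubility
is assumed; if $p$ divides the period, one first passes to the perfect
closure. The same method determines which genus one fibrations over the
projective line over $\Fpbar$, with non-constant $j$-invariant and
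period prime to $p$, have a rational multisection.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

\subsection{}
A curve $C$ of genus one over a field $K$ is a torsor under its Jacobian
$E$, and so defines a class in $H^1(K,E)$. The order of this class is
the \emph{period} of $C$. An extension $L/K$ \emph{splits} the class if
$C(L)\neq\emptyset$. When $K$ is a global field, a class in the Brauer
group always has a cyclic splitting field. Little is known about the
splitting fields of classes in $H^1(K,E)$.

Abelian extensions are not enough, for local reasons; see Frey
\cite{frey} and Clark \cite{clark}. P\'al \cite{pal1,pal2} conjectures
that solvable extensions are enough. \c{C}iperiani and Wiles \cite{cw}
proved this for curves over $\Q$ which have points everywhere locally
and whose Jacobian is semistable; part of their theorem has been
recovered by Kim \cite{kim}. Mazur has made the much sharper suggestion
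that every curve of genus one over $\Q$ has a point over a
\emph{metabelian} extension, that is, over an abelian extension of an
abelian extension \cite[Section 4.6]{clark}.

Throughout the paper $p$ is an arbitrary prime and $k=\Fpbar$. For a
field $K$ we write $K^{\ab}$ for its maximal abelian extension,
$K^{\mab}$ for $(K^{\ab})^{\ab}$, and $K^{\per}$ for its perfect
closure. We treat two problems about splitting fields in characteristic
$p$.
\begin{itemize}
\item[\textbf{(a)}] Find metabelian splitting fields over global
function fields.
\item[\textbf{(b)}] Find splitting fields of genus zero over $k(t)$.
\end{itemize}

\subsection{Part (a)}
In the usual dictionary between $\Q$ and $\F_q(t)$, elliptic curves over
$\Q$ correspond to elliptic curves with split multiplicative reduction
at $t=\infty$. Our first theorem contains this case.

\begin{thm}\label{thm:A}
Let $K$ be a global function field of characteristic $p$, and let $C/K$
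be a curve of genus one with Jacobian $E$. Suppose that $j(E)$ has a
pole at a place of odd degree where the reduction of $E$ is split
multiplicative or additive.
\begin{enumerate}
\item If the period of $C$ is prime to $p$, then
$C(K^{\mab})\neq\emptyset$.
\item For any period, $C((K^{\per})^{\mab})\neq\emptyset$.
\end{enumerate}
\end{thm}

Nothing is assumed about the local points of $C$, the other places of
bad reduction, or the Galois action on the torsion of $E$. The use of
the perfect closure in (2) follows P\'al's definition of a solvable
point \cite{pal2}.

\begin{cor}\label{cor:A}\
\begin{enumerate}
\item If $K$ is a global function field and $j(E)$ is non-constant, then
the conclusions of Theorem~\ref{thm:A} hold after a finite extension of
the constant field.
\item If $K$ is the function field of a curve over $k$, then they hold
for every curve of genus one over $K$, except possibly when $p\le 3$ and
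$j(E)=0$.
\end{enumerate}
\end{cor}

One cannot replace ``metabelian'' by ``abelian'' in Theorem~\ref{thm:A};
see Remark~\ref{rem:sharp}.

\subsection{Part (b)}
Let $C$ be a curve of genus one over $k(t)$. For $y\in\bfP^1(k)$ let
$m_y$ be the period of $C$ over the completion at $y$. When it is prime
to $p$, this is the multiplicity of the fiber at $y$ of the associated
elliptic surface. A \emph{rational multisection} of that surface is an
irreducible curve of geometric genus zero which dominates $\bfP^1$.

\begin{thm}\label{thm:B}
Let $C/k(t)$ be a curve of genus one of period prime to $p$ whose
Jacobian has non-constant $j$-invariant. The following are equivalent.
\begin{enumerate}
\item The associated elliptic surface has a rational multisection.
\item It has infinitely many rational multisections.
\item $\sum_y(1-1/m_y)<2$.
\end{enumerate}
\end{thm}

In particular, such a surface has infinitely many rational curves if it
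has at most two multiple fibers, however large its geometric genus is.
The ground field matters here. Over $\C$, Ulmer \cite{ulmer} showed that
a very general elliptic surface with a section and $p_g\ge2$ has no
rational multisection besides that section. For rational curves on K3
surfaces over $k$, see \cite{bt,bht}.

Both theorems come from one construction, which we now outline. Let $c$
be a class with coefficients in $E[m]$, where $m$ is a power of a prime
$\ell\neq p$. We twist the Tate module of $E$ by an integral
representation of a dihedral group which has $\Z/m$ as a quotient, and
lift $c$ to a vector $v$ in the geometric cohomology of the twist. The
dihedral cover is chosen so that the relevant part of this cohomology is
a sum of quadratic spaces of odd dimension. Next we move the data in a
family whose monodromy is open in the orthogonal group. Some Frobenius
element then has, in each of these quadratic spaces, a fixed line which
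is as close as we wish to the line of $v$. The corresponding
$L$-functions have simple zeros, so Heegner points span the fixed lines.
It follows that the torsor defined by $c$ splits in the cover.

Several ingredients have earlier origins. Heegner points were used to
split torsors in \cite{cw}, and congruences between dihedral twists are
studied in \cite{mr}. The use of open orthogonal monodromy and the
Chebotarev theorem to find Tate classes in prescribed position goes back
to Schoen \cite{schoen}. Parity was used to find rational curves in
\cite{bht}. We compute monodromy groups by Katz's method of moments
\cite{katz} and a theorem of Guralnick and Tiep \cite{gt}. The
Gross--Zagier formula that we need is due to Qiu \cite{qiu}.

Our method is $\ell$-adic and geometric. It does not apply over $\Q$,
and it does not give separable splitting fields for classes of $p$-power
order. The cases left open in characteristic $p$ are collected in
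Question~\ref{q}.

\section{Torsors over function fields}
\label{sec:2}

\subsection{}
Let $Y$ be a smooth projective connected curve over $k$ and put
$F=k(Y)$. For $y\in Y(k)$ let $F_y$ be the completion and $I_y$ its
absolute Galois group. Let $E/F$ be an elliptic curve and $\ell\ne p$ a
prime. Put $T=T_\ell E$ and $V=T\otimes\Q_\ell$.

Let $j:U\to Y^\circ$ be an inclusion of non-empty affine open subsets of
$Y$, and let $\calF$ be a lisse $\Z_\ell$-sheaf on $U$, possibly of
torsion. There is an exact sequence
\begin{equation}\label{eq:loc}
H^1(Y^\circ,j_!\calF)\to H^1(U,\calF)\to
\bigoplus_{y\in Y^\circ\smallsetminus U}H^1(I_y,\calF)\to
H^2(Y^\circ,j_!\calF)=0,
\end{equation}
where the last group vanishes because $Y^\circ$ is affine.

\begin{lemma}\label{lem:local}
Let $\alpha\in H^1(F_y,E)$ have order $\ell^r>1$. Then $E$ is semistable
at $y$, and an extension of $F_y$ of degree $e$ splits $\alpha$ if and
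only if $\ell^r\mid e$.
\end{lemma}
\begin{proof}
The group $E(F_y)$ has an $\ell$-divisible subgroup of finite index.
Hence
\[ H^1(F_y,E)[\ell^\infty]=H^1(I_y,E[\ell^\infty])
=E[\ell^\infty]_{I_y}(-1). \]
This is a quotient of $V_{I_y}(-1)$, which is zero in the additive case.
In the semistable case the coinvariants do not change in a finite
extension, and restriction is multiplication by $e$ up to an $\ell$-adic
unit.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\alpha\in H^1(F,E)[\ell^\infty]$. For every sufficiently large
power $m$ of $\ell$, the class $\alpha$ has a lift $c\in H^1(F,E[m])$
which is trivial over $F_y$ whenever $\alpha$ is.
\end{lemma}
\begin{proof}
Choose a lift $c_0\in H^1(F,E[m_0])$ and let $c$ be its image in
$H^1(F,E[m])$. If $\alpha$ is trivial at $y$, then $c_0$ is locally the
Kummer class of a point $P\in E(F_y)$, and $c$ is locally the Kummer
class of $(m/m_0)P$. This point lies in $mE(F_y)$ once $m/m_0$ kills the
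$\ell$-parts of all the component groups of $E$.
\end{proof}

\begin{lemma}\label{lem:surj}
For $m$ a power of $\ell$ and $Z\subset Y(k)$ finite, the map
$H^1(F,E)[m]\to\bigoplus_{y\in Z}H^1(F_y,E)[m]$ is surjective.
\end{lemma}
\begin{proof}
Choose $U$ disjoint from $Z$ such that $E$ has good reduction on $U$ and
$Y^\circ=U\cup Z$ is affine. Apply \eqref{eq:loc} to $E[m]$ and use the
Kummer sequence.
\end{proof}

\subsection{}
The next lemma disposes of the cases which need no construction of
points.

\begin{lemma}\label{lem:easy}
Let $E$ be an elliptic curve over a field $K$ and let $n\ge1$. Assume
that $K$ is perfect or that $n$ is invertible in $K$. If the Galois
group of $K$ acts on $E(\overline K)[n]$ through an abelian quotient,
then $K^{\mab}$ splits every class in $H^1(K,E)[n]$.
\end{lemma}
\begin{proof}
The class lifts to $H^1(K,E(\overline K)[n])$. Over $K^{\ab}$ the lift
is a homomorphism to an abelian group, so it vanishes over $K^{\mab}$.
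\end{proof}

\section{Dihedral twists}
\label{sec:3}

\subsection{}
\label{sec:3.1}
Keep the notation of Section~\ref{sec:2} and fix an isomorphism
$\Qlbar\simeq\C$. Let $m>1$ be a power of $\ell$ and put $n=\ell m$. Let
$G=\mu_n(k)$, and let $D=G\rtimes\langle\iota\rangle$ be the dihedral
group of order $2n$. Put
\[ R=\Z_\ell[G]\Big/\Big(\sum_{g^m=1}g\Big). \]
This is a free $\Z_\ell$-module. The group $D$ acts on it, $G$ by
multiplication and $\iota$ by $g\mapsto g^{-1}$. The augmentation is a
$D$-invariant surjection $R\to\Z/m$.

The algebra $R\otimes\Q_\ell$ is the product of the fields
$\Q_\ell(\zeta_d)$ with $d\mid n$ and $d>\ell$. Its $\iota$-invariants
form a product of fields
\[ A=\prod_d\Q_\ell(\zeta_d+\zeta_d^{-1}). \]
As $d>2$, the $A$-module $R\otimes\Q_\ell$ is free of rank two. It has
the perfect $D$-invariant symmetric pairing
$(x,x')\mapsto x\,\iota(x')+\iota(x)\,x'$. The homomorphisms
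$A\to\Qlbar$ decompose $R\otimes\Qlbar$ into the representations in
\[ \calP=\{\Ind_G^D\chi \mid \chi \text{ is a character of $G$ of order}
>\ell\}, \]
each occurring once. These representations are irreducible.

By a \emph{dihedral datum} on $Y$ we mean a non-empty affine open subset
$U\subset Y$, an elliptic curve $E$ over $U$, and an \'etale $D$-torsor
$W\to U$, subject to two conditions.
\begin{itemize}
\item[(D1)] $W$ is connected and $j(E)$ is non-constant.
\item[(D2)] Let $X\to Y$ be the double cover which extends $W/G\to U$.
At each of its branch points $y$, the inertia group in $D$ has order
two. Either $E$ has good reduction at $y$, or it has multiplicative
reduction at the point of $X$ above $y$. The second alternative occurs
for an odd number of $y$.
\end{itemize}
We regard $R$ and each $\rho\in\calP$ as lisse sheaves on $U$. Since
$j(E)$ is non-constant, $V$ is absolutely irreducible on every finite
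cover of $U$. Thus $V\otimes\rho$ has no invariants and no coinvariants.
Put
\[ H=H^1(U,T\otimes R),\qquad
M=\operatorname{im}\big(H^1_c(U,V\otimes R)\to H\otimes\Q_\ell\big). \]
The augmentation induces a map $\varepsilon:H\to H^1(U,E[m])$. The
pairing on $V\otimes R$ is alternating, so Poincar\'e duality gives a
perfect symmetric $A$-bilinear form on $M$. We have
\[ M\otimes_{\Q_\ell}\Qlbar=\bigoplus_{\rho\in\calP}M_\rho,\qquad
M_\rho=H^1(Y,j_*(V\otimes\rho)), \]
where $j$ is now the inclusion of $U$ in $Y$.

\begin{lemma}\label{lem:odd}
Each $M_\rho$ has odd dimension.
\end{lemma}
\begin{proof}
Write $a_y$ for the Artin conductor at $y$. The Euler--Poincar\'e
formula gives
\begin{equation}\label{eq:EP}
\dim M_\rho=4(2g_Y-2)+\sum_y a_y(V\otimes\rho).
\end{equation}
If $y$ is not a branch point of $X\to Y$, then
$\rho|_{I_y}=\chi\oplus\chi^{-1}$. The representations $V\otimes\chi$
and $V\otimes\chi^{-1}$ of $I_y$ are dual, so the term at $y$ is even.
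At a branch point $\rho|_{I_y}=1\oplus\eta$, where $\eta$ is the
quadratic character of $X\to Y$. If $E$ has good reduction there, the
term is $2a_y(\eta)$. Otherwise one of $V$ and $V\otimes\eta$ is a
non-trivial unipotent representation of $I_y$, and the term is
$1+2a_y(\eta)$. Now use (D2).
\end{proof}

\subsection{Lifting a class}
We call a class $c\in H^1(U,E[m])$ \emph{adapted} to the datum if there
is a non-empty set $\Sigma\subset Y\smallsetminus U$ such that
\begin{itemize}
\item at each $y\in\Sigma$, the curve $E$ is semistable and the inertia
group in $D$ is $G$;
\item $c$ is trivial over $F_y$ for each $y\notin\Sigma$.
\end{itemize}
Let $H_0\subset H$ be the preimage of $M$.

\begin{lemma}\label{lem:adapted}
An adapted class lies in $\varepsilon(H_0)$.
\end{lemma}
\begin{proof}
Put $Y^\circ=Y\smallsetminus\Sigma$ and let $j:U\to Y^\circ$. By
\eqref{eq:loc}, the class comes from $H^1(Y^\circ,j_!E[m])$. The map
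$T\otimes R\to E[m]$ is surjective and $H^2(Y^\circ,j_!(\cdot))$
vanishes, so the class lifts further to $H^1(Y^\circ,j_!(T\otimes R))$.

For $y\in\Sigma$, the group $I_y$ acts unipotently on $V$ and through
non-trivial characters on $R\otimes\Qlbar$. Hence
$H^i(I_y,V\otimes R)=0$ for all $i$, and therefore
$H^1(Y^\circ,j_!(V\otimes R))=H^1_c(U,V\otimes R)$. So the image of our
lift in $H$ belongs to $H_0$.
\end{proof}

\subsection{A splitting criterion}
We use the following consequence of the Gross--Zagier formula over
function fields.

\begin{thm}[Qiu]\label{thm:qiu}
Let $F_0$ be a global function field and $E/F_0$ an elliptic curve with
non-constant $j$-invariant. Let $F_1/F_0$ be a separable quadratic
extension in which every place of bad reduction splits, apart from poles
of $j(E)$. Let $\chi$ be a character of finite order of
$\Gal(F_1^{\ab}/F_1)$ which is trivial on the id\`eles of $F_0$. If
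$L(E/F_1,\chi,s)$ has a simple zero at $s=1$, then $\chi$ occurs in
$E(F_1^{\ab})\otimes\C$.
\end{thm}

This follows from \cite[Theorem 1.2.1]{qiu}, which holds in every
characteristic. Indeed, the global sign is $-1$, so the local signs
define an incoherent quaternion algebra. It is ramified only at poles of
$j(E)$ which do not split in $F_1$, and any one of its ramified places
can serve as the place $\infty$ of loc.\ cit. The local toric periods
are non-zero by the Tunnell--Saito theorem \cite[Section 1.3.1]{qiu}, so
the formula gives a Heegner point of non-zero height.

\begin{prop}\label{prop:split}
Let $(U,E,W)$ be a dihedral datum defined over $\F_q$, with geometric
Frobenius $\varphi$, and put $L=k(W)$. Suppose that on each $M_\rho$ the
number $1$ is a simple eigenvalue of $\varphi$ and no other eigenvalue
is a root of unity. Then $E(L)$ is infinite. Moreover, if $v\in H$ is
fixed by $\varphi$, then $L$ splits the image of $\varepsilon(v)$ in
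$H^1(F,E)$.
\end{prop}
\begin{proof}
The hypothesis is preserved when $\F_q$ is enlarged. So we may assume
that all points of $X$ above $Y\smallsetminus U$ are rational. Put
$F_0=\F_q(Y)$ and $F_1=\F_q(X)$. By (D2), the condition on bad places in
Theorem~\ref{thm:qiu} holds. Let $\rho=\Ind\chi\in\calP$. The transfer
$D^{\ab}\to G$ is trivial, so $\chi$ is trivial on the id\`eles of
$F_0$. The function
\[ L(E/F_1,\chi,s)=\det(1-q^{1-s}\varphi\mid M_\rho) \]
has a simple zero at $s=1$. Thus
$(E(\F_q(W))\otimes\rho)^D\neq0$, and in particular $E(L)$ is infinite.

The group $E(L)$ is finitely generated by the Lang--N\'eron theorem, so
Kummer theory gives an exact sequence
\begin{equation}\label{eq:kummer}
0\to E(L)\otimes\Z_\ell\to H^1(W,T)\to T_\ell H^1(W,E).
\end{equation}
It embeds $(E(\F_q(W))\otimes\rho)^D$ in $H^1(U,V\otimes\rho)^\varphi$.
The quotient $H^1(U,V\otimes\rho)/M_\rho$ has positive weights
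\cite{deligne}, so $H^1(U,V\otimes\rho)^\varphi=M_\rho^\varphi$ is a
line. This line is therefore spanned by Kummer classes.

As this holds for every $\rho$, the image of
$v|_W\in H^1(W,T)\otimes R$ in $T_\ell H^1(W,E)\otimes R$ is torsion.
That group is torsion-free, so $v|_W\in E(L)\otimes R$ by
\eqref{eq:kummer}. Applying the augmentation, we see that
$\varepsilon(v)|_W$ is the Kummer class of a point of $E(L)$.
\end{proof}

\section{Families of dihedral data}
\label{sec:4}

\subsection{}
\label{sec:4.1}
Let $Y$ be defined over $\F_q$, and let $S$ be a dense open subset of an
affine space $\A$ of positive dimension over $\F_q$. A \emph{family of
dihedral data} over $S$ consists of an open subset $U\subset Y\times S$,
an elliptic curve $E$ over $U$ and a $D$-torsor $W\to U$, such that the
fiber $(U_s,E_s,W_s)$ is a dihedral datum for every $s\in S(k)$.

Let $Q$ run through the powers of $q$. For $s\in S(\F_Q)$ and
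$y\in U_s(\F_Q)$, let $b_s(y)$ be the trace of Frobenius of the elliptic
curve $E_{s,y}$ over $\F_Q$, and let $\rho_s(y)$ be the trace of
Frobenius at $y$ on the sheaf $\rho$. Put
\[ t_\rho(s)=Q^{-1}\sum_{y\in U_s(\F_Q)}b_s(y)\rho_s(y). \]
Give $\A(\F_Q)$ the uniform probability measure, with expectation $\Ex$.
We say that the family is \emph{large} if $\dim M_\rho\ge5$ for all
fibers and all $\rho$, and if for every $Q$ there are $O(Q)$ real random
vectors $\xi_y=(\xi_{y,\rho})_{\rho\in\calP}$ on $\A(\F_Q)$ with the
following properties.
\begin{itemize}
\item[(L1)] Any sixteen of the $\xi_y$ are independent. Each has mean
zero and is $O(Q^{-1/2})$.
\item[(L2)] $\sum_y\Ex(\xi_{y,\rho}\xi_{y,\rho'})\to\delta_{\rho\rho'}$
as $Q\to\infty$.
\item[(L3)] $t_\rho(s)=\sum_y\xi_{y,\rho}(s)+O(Q^{-1/2})$ for
$s\in S(\F_Q)$.
\end{itemize}
The implied constants depend only on the family. Largeness is preserved
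when $S$ is shrunk.

Let $\pi:U\to S$ be the projection. For a finite lisse sheaf $\calF$ on
$U$ of $\ell$-power order, write $\calF^*$ for its Cartier dual. Shrink
$S$ so that all $R^i\pi_!$ of $E[\ell]$, of $(T\otimes R)/\ell$ and of
their Cartier duals are lisse. By d\'evissage, the same is then true
modulo every power of $\ell$. Poincar\'e duality identifies the fibers
of the Pontryagin dual of $R^1\pi_!\calF^*$ with the groups
$H^1(U_s,\calF)$. In this way the objects of Section~\ref{sec:3.1} form
lisse sheaves on $S$:
\[ \varepsilon:\calH\to\overline{\calH},\qquad
\calM\subset\calH\otimes\Q_\ell,\qquad
\calM\otimes\Qlbar=\bigoplus_\rho\calM_\rho. \]
Here $\calH$ and $\overline{\calH}$ have fibers $H^1(U_s,T\otimes R)$
and $H^1(U_s,E[m])$. By cup product, a class $c\in H^1(U,E[m])$ defines
a global section of $\overline{\calH}$, with value $c_s=c|_{U_s}$ at
$s$.

Fix $s_0\in S(k)$, and write $H$, $H_0$, $M$ and $M_\rho$ for the fibers
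at $s_0$. The arithmetic fundamental group $\pi_1(S,s_0)$ acts
$A$-linearly on $M$ and preserves its symmetric form. We write $\SO(M)$
for the $\ell$-adic Lie group of $A$-linear isometries of determinant
one.

\subsection{Monodromy}
From now on the family is large.

\begin{lemma}\label{lem:moments}
The space of geometric monodromy invariants has dimension $105$ in
$M_\rho^{\otimes8}$. For $\rho\neq\rho'$, it has dimension $1$ in
$M_\rho^{\otimes2}\otimes M_{\rho'}^{\otimes2}$.
\end{lemma}
\begin{proof}
Put $\Xi_\rho=\sum_y\xi_{y,\rho}$. Expand the expectation of a monomial
of degree $r\le16$ in the $\Xi_\rho$, and sort the terms by the
partition of the $r$ factors which records equal indices $y$. By (L1), a
partition with a block of size one contributes zero, and a partition
with $b$ blocks contributes $O(Q^{b-r/2})$. Only partitions into pairs
survive as $Q\to\infty$. By (L2), the moments of degree at most $16$
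therefore tend to those of independent standard Gaussian variables.

The complement of $S(\F_Q)$ has probability $O(Q^{-1})$. By the
Cauchy--Schwarz inequality, its contribution to a moment of degree at
most $8$ tends to zero. By (L3), the averages of $t_\rho^8$ and
$t_\rho^2t_{\rho'}^2$ over $S(\F_Q)$ tend to $105$ and $1$,
respectively.

By \cite{deligne}, the sheaf $\calM_\rho$ is pure of weight zero, and
the kernel of $R^1\pi_!(V\otimes\rho)\to\calM_\rho$ has weights at most
$-1$. So the trace of Frobenius on $\calM_\rho$ at $s$ is
$-t_\rho(s)+O(Q^{-1/2})$. A lisse sheaf on $S$ which is pure of weight
zero is geometrically semisimple. The average of its trace function over
$S(\F_Q)$ differs by $O(Q^{-1/2})$ from the trace of Frobenius on its
geometric invariants, where the eigenvalues have absolute value one.
Hence if these averages converge, their limit is the dimension of the
space of invariants. The lemma follows.
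\end{proof}

\begin{prop}\label{prop:open}
The image of $\pi_1(S_k,s_0)$ in $\Aut(M)$ contains an open subgroup of
$\SO(M)$.
\end{prop}
\begin{proof}
The theorem of Guralnick and Tiep \cite[Theorem 1.4]{gt} says, in the
orthogonal case, the following. Let $N\ge5$. If a reductive closed
subgroup of $\Or_N(\C)$ has the same invariants as $\Or_N(\C)$ in the
eighth tensor power of the standard representation, then it contains
$\SO_N(\C)$. The invariants of $\Or_N(\C)$ have dimension $105$. So by
Lemma~\ref{lem:moments}, the Zariski closure of the geometric monodromy
group of $M_\rho$ contains $\SO(M_\rho)$.

By Lemma~\ref{lem:odd} we have $\Or(M_\rho)=\{\pm1\}\times\SO(M_\rho)$,
and $\SO(M_\rho)$ is simple, with trivial center and no outer
automorphisms. Let $\rho\ne\rho'$, and suppose that the monodromy group
does not have dense image in $\SO(M_\rho)\times\SO(M_{\rho'})$. By
Goursat's lemma, $M_{\rho'}$ is then a twist of $M_\rho$ by a character
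of order at most two. In that case
$M_\rho^{\otimes2}\otimes M_{\rho'}^{\otimes2}\simeq M_\rho^{\otimes4}$
has at least three independent invariants, contrary to
Lemma~\ref{lem:moments}. So the image is dense in each product of two
factors. Since the factors are simple, the Zariski closure of the
monodromy group contains $\prod_\rho\SO(M_\rho)$; see
\cite[Section 5.2]{ribet}.

Let $\Gamma_0$ be the intersection of the geometric monodromy group with
$\SO(M)$. It is compact, and we have shown that it is Zariski dense in
the semisimple $\Q_\ell$-group $\Res_{A/\Q_\ell}\SO(M)$. Its Lie algebra
is therefore an ideal. If this ideal omitted a simple factor, the image
of $\Gamma_0$ in that factor would be finite. Hence $\Gamma_0$ is open.
\end{proof}

\subsection{Choice of a fiber}

\begin{thm}\label{thm:main}
Let $(U,E,W)$ be a large family of dihedral data over $S$. Let
$c\in H^1(U,E[m])$ be a class such that $c_s$ is adapted for every
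$s\in S(k)$. Then there is a point $s\in S(k)$ such that $L=k(W_s)$
splits the image of $c_s$ in $H^1(F,E_s)$ and $E_s(L)$ is infinite.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:adapted}, there is $v_0\in H_0$ with
$\varepsilon(v_0)=c_{s_0}$. Write $\bar v_0$ for its image in $M$. After
adding an element of $mH_0$ to $v_0$, we may assume that
$\langle\bar v_0,\bar v_0\rangle\in A^\times$.

Choose $N\ge2$ such that $\ell^N$ is divisible by $m$ and kills the
torsion of $H$. Let $\Gamma$ be the image of $\pi_1(S,s_0)$ in
$\Aut(H)$, and let $\Gamma_N\subset\Gamma$ be the open subgroup which
acts trivially on $H/\ell^NH$. By Proposition~\ref{prop:open}, the image
of $\Gamma_N$ in $\Aut(M)$ contains a neighborhood of $1$ in $\SO(M)$.

Over each factor of $A$, the space $\bar v_0^{\perp}$ has even
dimension. The elements of its special orthogonal group which do not
have the eigenvalue $1$ form a dense Zariski open subset, and this
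subset meets every neighborhood of $1$. Hence there is
$\gamma\in\Gamma_N$ whose image lies in $\SO(M)$, fixes $\bar v_0$, and
has $1$ as a simple eigenvalue over each factor of $A$.

Let $\varphi\in\Gamma_N$ be sufficiently close to $\gamma$. Its image
lies in $\SO(M)$. As the dimensions are odd, it has the eigenvalue $1$
over each factor of $A$, and this eigenvalue is still simple. The
projection onto the eigenspace depends continuously on $\varphi$. So
there is a vector
\[ v\in v_0+\ell^NH_0 \]
whose image in $M$ is fixed by $\varphi$. Then $(\varphi-1)v$ is a
torsion element of $\ell^NH$, and hence is zero. Also
$\varepsilon(v)=c_{s_0}$. Finally, the eigenvalues of $\varphi$ are
congruent to $1$ modulo $\ell^2$, so $1$ is the only root of unity among
them.

By the Chebotarev density theorem, we may take for $\varphi$ a geometric
Frobenius element at a closed point of $S$, transported to $s_0$ along a
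suitable path from a point $s\in S(k)$ above it. Transport along this
path respects $\varepsilon$ and the global section $c$. Therefore
Proposition~\ref{prop:split} applies to the fiber at $s$, with
$\varepsilon(v)=c_s$.
\end{proof}

\section{Metabelian points}
\label{sec:5}

\subsection{Moving the cover}
In this section the elliptic curve and the double cover stay fixed.

\begin{prop}\label{prop:cyclic}
Let $X\to Y$ be a separable double cover of smooth projective connected
curves over $k$, and let $E$ be an elliptic curve over $F=k(Y)$. Suppose
that at each branch point either $E$ has good reduction or it has
multiplicative reduction on $X$, and that the second alternative occurs
an odd number of times. Let $\alpha\in H^1(F,E)$ have order prime to
$p$ and be trivial over $F_y$ for each branch point $y$. Then a cyclic
extension of $k(X)$ splits $\alpha$.
\end{prop}
\begin{proof}
It suffices to show that a class of $\ell$-power order is split by a
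cyclic extension of $\ell$-power degree. Choose a lift
$c\in H^1(F,E[m])$ as in Lemma~\ref{lem:lift}, with $m>1$. By
Lemma~\ref{lem:local}, there is a finite set $\Sigma\subset Y(k)$ which
contains no branch point, consists of points where $E$ is semistable,
and contains all points where $c$ is locally non-trivial. We enlarge it
so that $|\Sigma|\ge4$.

Denote the involution of $X$ by $\iota$. Choose $f_0\in k(X)^\times$
such that $f_0/\iota f_0$ has order $\pm1$ at each point above $\Sigma$.
Choose an effective divisor $\Delta$ on $X$ of degree at least
$2g_X+31$, disjoint from these points. Let $Y_0\subset Y$ be the
complement of $\Sigma$, the branch points, the points of bad reduction,
and the images of $\Delta$ and of the zeros and poles of $f_0$. Choose
$\F_q\supset\mu_n$ over which all these objects, including the points of
$Y\smallsetminus Y_0$ and the class $c\in H^1(Y_0,E[m])$, are defined.

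Let $\A$ be the affine space attached to $H^0(X,\mathcal O(\Delta))$.
Let $S\subset\A$ be the set of functions $g$ with no zero above
$\Sigma$. For $g\in S$, let $U_g$ be the complement in $Y_0$ of the
images of the zeros of $g$. Put $f=f_0g$, and define $W_g$ over the
preimage of $U_g$ in $X$ by
\[ z^n=f/\iota f. \]
Extending $\iota$ by $z\mapsto z^{-1}$ makes $W_g$ a $D$-torsor over
$U_g$. The cover $W_g\to X$ is totally ramified above $\Sigma$, so $W_g$
is connected. It is unramified at the fixed points of $\iota$, since
$f/\iota f$ is a unit there. Thus we have a family of dihedral data, and
$c$ is adapted to each fiber. Every point of $\Sigma$ contributes $4$ to
\eqref{eq:EP}, so $\dim M_\rho\ge8$.

We check (L1)--(L3). Let $\rho=\Ind\chi$, and let $\psi$ be the
character $u\mapsto\chi(u^{(Q-1)/n})$ of $\F_Q^\times$. If
$y\in U_g(\F_Q)$ is inert in $X$, then $\rho_g(y)=0$. If
$y\in Y_0(\F_Q)$ splits into $x$ and $\iota x$, put
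\[ \xi_{y,\rho}(g)=Q^{-1}b(y)\big(\psi(u)+\psi(u)^{-1}\big),\qquad
u=\frac{f(x)}{f(\iota x)}, \]
with the value $0$ when $g(x)g(\iota x)=0$. Here $b(y)$ is the trace of
Frobenius of $E_y$. Then (L3) holds without an error term. By
Riemann--Roch, the values of $g$ at any $32$ distinct points of
$X(\F_Q)$ outside $\Delta$ are independent and uniformly distributed.
Together with $|b(y)|\le2Q^{1/2}$, this gives (L1). As $\psi^2\ne1$,
orthogonality of characters gives
\[ \sum_y\Ex(\xi_{y,\rho}\xi_{y,\rho'})
=\delta_{\rho\rho'}\,(1-Q^{-1})^2\,Q^{-2}\sum_{y\ \text{split}}2b(y)^2. \]
The last sum is the sum of $b^2$ over the $\F_Q$-points of $X$ above
$Y_0$. Since $V$ is geometrically irreducible on $X$, it equals
$Q^2+O(Q^{3/2})$. This proves (L2). The family is large, and the
proposition follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
The group $E(\overline K)[p^r]$ is cyclic, so Lemma~\ref{lem:easy} shows
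that $(K^{\per})^{\mab}$ splits the $p$-primary part of the class of
$C$. It remains to prove (1). Let $\alpha\in H^1(K,E)$ have order prime
to $p$, and let $\infty$ be the place in the hypothesis. We first choose
a totally ramified cyclic extension $K'_\infty/K_\infty$ of even degree.

Suppose that $E$ has split multiplicative reduction at $\infty$. The
Tate uniformization and Hilbert's Theorem 90 give an injection
\[ H^1(K_\infty,E)\to H^2(K_\infty,\Z)
=\Hom(\Gal(K_\infty^{\ab}/K_\infty),\Q/\Z), \]
compatible with extension of the complete ground field; compare
\cite{gerritzen}. Let $e$ be the order of the restriction to inertia of
the character attached to $\alpha$. As $e$ is prime to $p$, local class
field theory shows that $\mu_e\subset K_\infty$. Let $K'_\infty$ be
obtained by adjoining an $e$-th root of a uniformizer and, if $e$ is
odd, also a ramified separable quadratic extension.

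Suppose that $E$ has additive reduction at $\infty$. Let $K'_\infty$ be
the ramified quadratic extension over which $E$ becomes a Tate curve.

The Grunwald--Wang theorem has no special case in positive
characteristic \cite[Chapter X]{at}. So there is a cyclic extension
$K'/K$ of degree $[K'_\infty:K_\infty]$ which has completion $K'_\infty$
at $\infty$, and which splits completely at every other place where $E$
has bad reduction or $\alpha$ is locally non-trivial. It is totally
ramified at $\infty$, hence geometric. Let $X$ be the curve over $k$
with function field $kK'$, and let $Y$ be its quotient by the involution
in $\Gal(K'/K)$.

The points of $Y$ above $\infty$ are branch points of $X\to Y$. Their
number is $\deg\infty$, which is odd, and $E$ has multiplicative
reduction on $X$ above each of them. At the other branch points $E$ has
good reduction and $\alpha$ is locally trivial. Consider $\alpha$ over
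the completion of $F=k(Y)$ at a point above $\infty$. In the additive
case it is trivial by Lemma~\ref{lem:local}. In the multiplicative case
the same lemma shows that it is trivial if $e$ is odd and has order two
if $e$ is even.

In the last situation $p$ is odd. By Lemma~\ref{lem:surj}, there is then
a class $\beta\in H^1(F,E)[2]$ which agrees with $\alpha$ at all branch
points. In the other situations put $\beta=0$. The Brauer group of $F$
vanishes, so the torsor $\beta$ has a divisor of degree two, and hence a
point over a separable extension of $F$ of degree at most two. By
Proposition~\ref{prop:cyclic}, a cyclic extension of $kK'$ splits
$\alpha-\beta$. Therefore an abelian extension of $kK'$ splits $\alpha$.
Since $kK'\subset K^{\ab}$, this extension lies in $K^{\mab}$. \qed

\subsection{Proof of Corollary~\ref{cor:A}}
A non-constant $j$-invariant has a pole. After a finite extension of the
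constant field, this pole has degree one and the reduction there is
split multiplicative or additive. This proves (1). It also proves (2)
when $j(E)$ is non-constant, because $C$ descends to a global field.

If $j(E)\in k$, then $E$ is a twist of an elliptic curve $E_0/k$, and
the Galois action on its torsion points factors through $\Aut(E_0)$.
This group is cyclic unless $p\le3$ and $j(E)=0$. So
Lemma~\ref{lem:easy} applies. \qed

\begin{remark}\label{rem:sharp}
The following variant of an example of Clark \cite[Theorem 1]{clark}
shows that two abelian steps are needed. Let $q\equiv2\pmod3$, and let
$C$ be the cubic
\[ x_0^3+t\,x_1^3+t^2x_2^3+t^2x_0x_1x_2=0 \]
over $K=\F_q(t)$. At $t=\infty$ it degenerates to a line and a conic
meeting in two rational points, so Theorem~\ref{thm:A} applies. A finite
abelian extension of $K$ has ramification index prime to $3$ at $t=0$.
For a point over such an extension, the non-zero ones among the first
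three terms have distinct valuations, and the fourth term has valuation
larger than their minimum. Hence $C(K^{\ab})=\emptyset$.
\end{remark}

\section{Rational multisections}
\label{sec:6}

\subsection{Moving the elliptic curve}
A dihedral cover of genus zero has too few branch points to move in a
large family. So we now fix the cover and vary the elliptic curve by
pull-back.

\begin{prop}\label{prop:rational}
Let $E/k(t)$ be an elliptic curve with a place of multiplicative
reduction. Let $\alpha\in H^1(k(t),E)[\ell^\infty]$ be locally trivial
everywhere. Then there are a power $n$ of $\ell$ and a non-constant
polynomial $h$ such that the extension $k(z)/k(t)$ given by
\[ t=h(z^n+z^{-n}) \]
after a suitable choice of the coordinate $t$, splits $\alpha$ and has
$E(k(z))$ infinite.
\end{prop}
\begin{proof}
Choose $t$ so that $E$ has multiplicative reduction at $0$ and good
reduction at $\infty$. Let $Z\subset\A^1(k)$ be the set of points of bad
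reduction. By Lemma~\ref{lem:lift}, for some $m>1$ the class $\alpha$
has a lift $c\in H^1(\bfP^1\smallsetminus Z,E[m])$ which is locally
trivial everywhere. Put $n=\ell m$, and choose $\F_q\supset\mu_n$ over
which $E$ and $c$ are defined.

Let $Y=\bfP^1$ with coordinate $w$. The equation $w=z^n+z^{-n}$ defines
a connected $D$-cover of $Y$ which is \'etale outside $\{2,-2,\infty\}$.
Its inertia group is $G$ at $\infty$ and has order two at $\pm2$. The
points $\pm2$, which coincide when $p=2$, are the branch points of the
associated double cover.

Let $\A$ be the space of polynomials $h=(w-2)g(w)$ with $\deg g\le15$.
Let $S\subset\A$ be the dense open subset where $h$ has sixteen distinct
roots and, if $p\neq2$, $h(-2)\notin Z$. For $h\in S$ put
\[ U_h=Y\smallsetminus\big(\{2,-2,\infty\}\cup h^{-1}(Z)\big),\qquad
E_h=h^*E,\qquad c_h=h^*c, \]
and let $W_h$ be the restriction of the fixed cover to $U_h$. The curve
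$E_h$ has multiplicative reduction at $2$. It has good reduction at
$\infty$, and also at $-2$ if $p\ne2$. So this is a family of dihedral
data, and $c_h$ is adapted with $\Sigma=\{\infty\}$. Each of the fifteen
roots of $g$ contributes $2$ to \eqref{eq:EP}, so $\dim M_\rho\ge5$.

For $t\in\F_Q$ let $b(t)$ be the trace of Frobenius of $E_t$ if
$t\notin Z$, and put $b(t)=0$ otherwise. Let $\bar b$ be the average of
$b$ over $\F_Q$. Since $V$ is geometrically irreducible,
\[ \bar b=O(1),\qquad Q^{-1}\sum_t(b(t)-\bar b)^2=Q+O(Q^{1/2}). \]
For $y\in\F_Q\smallsetminus\{2,-2\}$, the trace $\rho(y)$ does not
depend on $h$. The fixed cover is geometrically connected, so
\[ \sum_y\rho(y)=O(Q^{1/2}),\qquad
\sum_y\rho(y)\rho'(y)=\delta_{\rho\rho'}Q+O(Q^{1/2}). \]
Put
\[ \xi_{y,\rho}(h)=Q^{-1}\big(b(h(y))-\bar b\big)\rho(y). \]
By interpolation, any sixteen of the values $h(y)$ are independent and
uniformly distributed on $\F_Q$. This gives (L1), and the estimates
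above give (L2) and (L3). The family is large, and
Theorem~\ref{thm:main} provides the required $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Clearly (2) implies (1). Assume (1). The normalization of the
multisection gives a finite map $\bfP^1\to\bfP^1$. By
Lemma~\ref{lem:local}, all its ramification indices above $y$ are
divisible by $m_y$. As $m_y$ is prime to $p$, the same holds for the
separable part of the map. If that part has degree $d$, the
Riemann--Hurwitz formula gives
\[ -2\ge -2d+d\sum_y(1-1/m_y), \]
which implies (3).

Assume (3). Then either at most two of the $m_y$ exceed $1$, or those
which do form one of the triples $(2,2,r)$, $(2,3,3)$, $(2,3,4)$,
$(2,3,5)$. In each case there is a finite subgroup of
$\mathrm{PGL}_2(k)$ of order prime to $p$ whose quotient map
$\bfP^1\to\bfP^1$ has all ramification indices above $y$ divisible by
$m_y$: take a cyclic, dihedral, tetrahedral, octahedral or icosahedral
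group. By Lemma~\ref{lem:local}, the class of $C$ becomes locally
trivial everywhere after this base change.

Next choose a coordinate $t$ on the new base such that $j(E)$ has a pole
at $t=0$. There is a finite extension $k((u))$ of $k((t))$, say
$t=\phi(u)$, over which $E$ has multiplicative reduction. This property
is open in the coefficients of a Weierstrass equation, so it persists
when $\phi$ is replaced by a sufficiently close polynomial. After this
polynomial base change, $E$ has a place of multiplicative reduction.

The base is still rational, and both properties just obtained are
preserved by further base change. Apply
Proposition~\ref{prop:rational} successively to the primary components
of the class of $C$, or once to the zero class if $C$ is already
trivial. We obtain a finite extension $k(z)$ of the original field over
which $C$ is isomorphic to $E$ and $E(k(z))$ is infinite. Each point of
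$C(k(z))$ defines a multisection, which is rational by L\"uroth's
theorem. Only finitely many points define the same multisection. This
proves (2). \qed

\begin{question}\label{q}
Our results leave the following cases open.

(1) Does Theorem~\ref{thm:A} hold for every non-constant $j$-invariant,
without extending the constant field? The hypothesis on the place is
used only to construct the double cover $X\to Y$ inside $K^{\ab}$.

(2) Can the perfect closure be omitted in Theorem~\ref{thm:A} (2)?

(3) Does Corollary~\ref{cor:A} (2) hold when $p\le3$ and $j(E)=0$?

(4) Does a genus one fibration over $\bfP^1_k$ with non-constant
$j$-invariant and no multiple fiber have a rational multisection when
$p$ divides its period?
\end{question}

\begin{thebibliography}{99}

\bibitem{at} E. Artin and J. Tate, {\it Class field theory.}
AMS Chelsea Publishing, 2009.

\bibitem{bht} F. Bogomolov, B. Hassett and Yu. Tschinkel, Constructing
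rational curves on K3 surfaces. {\it Duke Math. J.}~{\bf 157} (2011),
535--550.

\bibitem{bt} F. Bogomolov and Yu. Tschinkel, Rational curves and points
on K3 surfaces. {\it Amer. J. Math.}~{\bf 127} (2005), 825--835.

\bibitem{cw} M. \c{C}iperiani and A. Wiles, Solvable points on genus one
curves. {\it Duke Math. J.}~{\bf 142} (2008), 381--464.

\bibitem{clark} P. L. Clark, Abelian points on algebraic curves.
arXiv:math/0604263.

\bibitem{deligne} P. Deligne, La conjecture de Weil. II.
{\it Inst. Hautes \'Etudes Sci. Publ. Math.}~{\bf 52} (1980), 137--252.

\bibitem{frey} G. Frey, Pseudo algebraically closed fields with
non-Archimedean real valuations. {\it J. Algebra}~{\bf 26} (1973),
202--207.

\bibitem{gerritzen} L. Gerritzen, Periode und Index eines
prinzipal-homogenen Raumes \"uber gewissen abelschen Variet\"aten.
{\it Manuscripta Math.}~{\bf 8} (1973), 131--142.

\bibitem{gt} R. M. Guralnick and P. H. Tiep, Decompositions of small
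tensor powers and Larsen's conjecture. {\it Represent. Theory}~{\bf 9}
(2005), 138--208.

\bibitem{katz} N. M. Katz, {\it Moments, monodromy, and perversity: a
Diophantine perspective.} Ann. Math. Studies 159, Princeton Univ. Press,
2005.

\bibitem{kim} C.-H. Kim, On the arithmetic of Tate--Shafarevich groups
via Kolyvagin's conjecture. arXiv:2609.15328.

\bibitem{mr} B. Mazur and K. Rubin, Finding large Selmer rank via an
arithmetic theory of local constants. {\it Ann. Math.}~{\bf 166} (2007),
579--612.

\bibitem{pal1} A. P\'al, Solvable points on projective algebraic curves.
{\it Canad. J. Math.}~{\bf 56} (2004), 612--637.

\bibitem{pal2} A. P\'al, Solvable points on genus-one curves over local
fields. {\it J. Inst. Math. Jussieu}~{\bf 12} (2013); arXiv:1202.2548.

\bibitem{qiu} C. Qiu, The Gross--Zagier--Zhang formula over function
fields. {\it Math. Ann.}~{\bf 384} (2022); arXiv:1903.02092.

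\bibitem{ribet} K. A. Ribet, Galois action on division points of Abelian
varieties with real multiplications. {\it Amer. J. Math.}~{\bf 98}
(1976), 751--804.

\bibitem{schoen} C. Schoen, An integral analog of the Tate conjecture
for one-dimensional cycles on varieties over finite fields.
{\it Math. Ann.}~{\bf 311} (1998), 493--500.

\bibitem{ulmer} D. Ulmer, Rational curves on elliptic surfaces.
{\it J. Algebraic Geom.}~{\bf 26} (2017), 357--377.

\end{thebibliography}
\end{document}
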